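\documentclass[11pt,reqno]{amsart}
\usepackage[margin=29mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\im}{\mathop{\mathrm{Im}}}
\newcommand{\supp}{\mathop{\mathrm{supp}}}
\newcommand{\Ran}{\mathop{\mathrm{Ran}}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\step}[1]{\smallskip\noindent\underline{\textbf{#1}}\ }
\def\pa{\partial}
\def\e{\varepsilon}
\def\ka{\kappa}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title[Wave operators relative to the hydrogen Hamiltonian]{Wave operators relative to the hydrogen Hamiltonian extend boundedly to $L^p$}
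\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H=-\Delta-Z|x|^{-1}$ on $\R^3$ with $Z>0$, and let $P=H+U$, where $U=O(|x|^{-3})$ at infinity and $U$ may have Coulomb singularities. We prove that the wave operators of the pair $(P,H)$, acting on the scattering states of $H$, are restrictions of operators bounded on $L^p(\R^3)$ for all $1<p<\infty$. There is no energy cut-off and no smallness, symmetry or spectral assumption. Consequently every $L^p\to L^q$ estimate with $1<p,q<\infty$ for a function of the continuous part of $H$ holds for $P$ as well. This applies to $-\Delta-(1+|x|^2)^{-1/2}$ and to an electron in the field of any compactly supported charge distribution of positive total charge. We also show that an extension is needed in general and that the endpoints $p=1,\infty$ fail.
\end{abstract}

\maketitle

\section{Introduction and Main results}

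\subsection{Introduction}
We consider Schr\"odinger operators on $L^2(\R^3)$ with an attractive Coulomb tail,
\[
P=H+U,\qquad H=-\Delta-\frac{Z}{|x|},\quad Z>0.
\]
Throughout the paper $U$ is real and measurable, and
\begin{align}\label{eq:U}
|U(x)|\le C\jap{x}^{-3}+U_1(x),\qquad 0\le U_1\in\bigcap_{1\le q<3}L^q(\R^3),\quad \supp U_1\text{ compact},
\end{align}
where $\jap{x}=(1+|x|^2)^{1/2}$. Both operators are self-adjoint on $H^2(\R^3)$. Their spectra are absolutely continuous on $[0,\infty)$, and each has infinitely many negative eigenvalues converging to $0$. We write $E_{\ac}$ for the projection onto the absolutely continuous subspace.

For rapidly decaying $V$ there is a general route to $L^p\to L^q$ estimates for functions of $-\Delta+V$, due to Yajima \cite{Ya}. One proves that the wave operators relative to $-\Delta$ are bounded on $L^p$, and the estimates then follow from those for Fourier multipliers. See \cite{B,BS} for the three-dimensional theory near the critical decay $|x|^{-2}$, \cite{MSZ,DGZ} for scaling-critical homogeneous potentials, and \cite{CMY} for recent results on threshold singularities. None of these results admits a Coulomb tail.

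Hoshiya and Taira \cite{HT} recently asked whether this route extends to slowly decaying potentials, with $H$ and $-\Delta-\jap{x}^{-1}$ as the motivating examples. In one dimension their answer is negative. For $V=-\jap{x}^{-1}$, the modified wave operators are unbounded on every $L^p$ with $p\ne2$, both near zero energy and on compact intervals of positive energies. On the other hand, $H$ itself is exactly solvable. Using its Green function, Gao, Jia and Zhang \cite[Theorem 1.1]{GJZ} proved the sharp estimate
\begin{align}\label{eq:GJZ}
\|e^{-itH}E_{\ac}(H)\|_{L^1\to L^\infty}\lesssim |t|^{-\frac32}+Z|t|^{-1}.
\end{align}
What has been missing is a way to pass from such estimates for $H$ to operators that are not exactly solvable.

In this paper we recover Yajima's method for Coulomb tails by taking $H$ as the reference operator. The wave operators
\[
W_\pm:=\operatorname*{s-lim}_{t\to\pm\infty}e^{itP}e^{-itH}E_{\ac}(H)
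\]
exist without modification and are complete. A new obstruction appears at once: for $U=0$ we have $W_\pm=E_{\ac}(H)$, and this projection is unbounded on $L^p$ for every $p\neq2$. We remove the obstruction by redefining $W_\pm$ on the bound states of $H$. The low energy theory of attractive slowly decaying potentials in weighted $L^2$ spaces is developed in \cite{FS,DS}. We know of no earlier $L^p$ theory of wave operators with a Coulomb reference operator.

\subsection{Main results}

\begin{thm}[$L^p$-bounded extension of the wave operators]\label{thm:main}
Let $Z>0$ and let $U$ satisfy \eqref{eq:U}. There exist operators $\Omega_\pm$, bounded on $L^p(\R^3)$ for every $p\in(1,\infty)$, such that
\[
W_\pm=\Omega_\pm E_{\ac}(H).
\]
In particular, $\|W_\pm f\|_{L^p}\lesssim\|f\|_{L^p}$ for $f\in L^p\cap\Ran E_{\ac}(H)$ and $1<p<\infty$.
\end{thm}

The operators $\Omega_\pm$ do not intertwine the negative parts of $H$ and $P$, whose eigenvalues differ in general. This is harmless in applications.

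\begin{thm}[Transference from the hydrogen atom]\label{thm:trans}
Under the same assumptions, for $p,q\in(1,\infty)$ there is $C>0$ such that
\begin{align}\label{eq:trans}
\|F(P)E_{\ac}(P)\|_{L^p\to L^q}\le C\|F(H)E_{\ac}(H)\|_{L^p\to L^q}
\end{align}
for all bounded Borel functions $F$. In particular, for $2\le p<\infty$ and $t\neq0$,
\begin{align}\label{eq:disp}
\|e^{-itP}E_{\ac}(P)\|_{L^{p'}\to L^p}\lesssim\big(|t|^{-\frac32}+|t|^{-1}\big)^{1-\frac2p}.
\end{align}
\end{thm}

Neither the extension nor the restriction $1<p<\infty$ can be dropped from Theorem \ref{thm:main}.

\begin{thm}[Optimality]\label{thm:opt}
\noindent$(i)$ For every $U$ satisfying \eqref{eq:U} and every $p\ne2$, $E_{\ac}(P)$ is unbounded on $L^p$. Hence $W_\pm$ is never bounded on both $L^p$ and $L^{p'}$.

\noindent$(ii)$ There is $U\in C_c^\infty(\R^3)$ for which the inequality $\|W_\pm f\|_{L^p}\lesssim\|f\|_{L^p}$ on $L^p\cap\Ran E_{\ac}(H)$ fails for $p=1$ and for $p=\infty$.
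\end{thm}

\begin{remark}
\noindent$(1)$ In the theory relative to $-\Delta$, the range of $p$ depends on zero energy resonances and eigenvalues. Here there is no such condition, because the attractive tail excludes them \cite{FS}.

\noindent$(2)$ Theorem \ref{thm:trans} comes from the identity $F(P)E_{\ac}(P)=\Omega_\pm F(H)E_{\ac}(H)\Omega_\pm^*$. Since $\Omega_\pm$ do not depend on $F$, space-time estimates in $L^q_tL^p_x$ with $1<p<\infty$ transfer in the same way.
\end{remark}

\subsection{Examples}

\begin{example}
For $P=-\Delta-\jap{x}^{-1}$ we have $Z=1$ and $U=|x|^{-1}-\jap{x}^{-1}$. This function has a Coulomb singularity at the origin and decays exactly like $|x|^{-3}$. Thus \eqref{eq:U} holds, and both of its terms are needed.
\end{example}

\begin{example}
Let $\mu$ be a finite real Borel measure with compact support and $Z=\mu(\R^3)>0$, and let $P=-\Delta-\mu*|x|^{-1}$. We choose the origin so that $\int x\,d\mu(x)=0$. Then the dipole term of $U=Z|x|^{-1}-\mu*|x|^{-1}$ vanishes, so $U=O(|x|^{-3})$. By Minkowski's inequality, $U\in L^q_{\mathrm{loc}}$ for $q<3$. This includes all one-electron molecular ions $P=-\Delta-\sum_jZ_j|x-a_j|^{-1}$ with $\sum_jZ_j>0$.
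\end{example}

\subsection{Further observations}
\underline{\textbf{The converse inequality}}
We do not prove the converse of \eqref{eq:trans}. Along our lines it would require an extension of $W_\pm^*$ over the bound states of $P$, which are not explicit.

\noindent\underline{\textbf{Other tails}}
The decay rate $3$ is what the examples require, and we do not claim that it is optimal. Repulsive tails have turning points at low energy and are not treated. We use $d=3$ through the closed form of the Coulomb Green function.

\subsection{Idea of the proof}
We start from the stationary formula
\[
W_-=E_{\ac}(H)-\int_0^\infty (P-E-i0)^{-1}U\,\cE(E)\,dE,
\]
where $\cE$ is the spectral density of $H$, and switch on $U$ one dyadic shell $|x|\sim K$ at a time. By the formula of Hostler and Pratt \cite{HP}, each increment has a kernel of the form
\begin{align}\label{eq:idea}
\sum_\pm\int_0^\infty e^{i(S(|x|,E)\pm S(|y|,E))}a_\pm(x,y,E)\,dE,\qquad S(r,E)=\int_0^r\sqrt{E+Zs^{-1}}\,ds.
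\end{align}
In \cite{HT} the Coulomb phase is paired with the free phase, and the mismatch causes the unboundedness. In \eqref{eq:idea} the same phase occurs on both sides. Away from zero energy the kernel therefore concentrates near $|x|=|y|$, and $L^2$ smoothing estimates give $L^p$ bounds. At high energy we treat the first Born term separately, by comparison with the free one.

The main difficulty is the endpoint $E=0$, where $a_\pm$ does not vanish. It produces a tail of order $|x|^{-9/4}$, which is not in $L^p$ for $p\le4/3$. We continue the amplitude to a window of negative energies whose length depends on $x$ and $K$, and we add the corresponding sum over the bound states of $H$. The added operator vanishes on scattering states. By Poisson summation, the sum continues the integral \eqref{eq:idea} smoothly across $E=0$, and the tail cancels. The principle that the Rydberg series continues the continuum is classical in quantum defect theory \cite{Se}. After the cancellation, only a one-dimensional singular integral in $|x|-|y|$ remains, and it accounts for the restriction $1<p<\infty$.

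\subsection{Notations}
We write $r\vee s=\max(r,s)$ and $r\wedge s=\min(r,s)$. The indicator function of $\{|x|\le K\}$ is $1_K$. We set $(f,g)=\int fg\,dx$, and $\Gamma^{\mathsf T}$ is the transpose for this pairing. A norm without subscript is the $L^2$ norm or the $L^2$ operator norm. Implicit constants may depend on $U$, on Lebesgue exponents and on the parameters $\delta,n_0$ below, but not on the dyadic parameters. A constant $C$ in an exponent is absolute. We fix $\chi\in C^\infty(\R;[0,1])$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$, and set $\beta_\e(E)=\chi(E/\e)-\chi(2E/\e)$.

\section{Wave operators and their oscillatory integral representations}

By scaling we take $Z=1$. Since $W_+f=\overline{W_-\bar f}$, we only consider $W_-$. We fix $K_0\ge4$ with $\supp U_1\subset\{|x|\le K_0/2\}$, and $K$ runs over $K_0,2K_0,4K_0,\dots$. Let $0<\delta\le1/100$ and set
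\[
\sigma=\big(\jap{x}^{-\frac32-2\delta}+U_1\big)^{\frac12},\qquad \ell=\big(1+1_{K_0}\,(U_1*|x|^{-2})\big)^{\frac12}.
\]
Then $\ell(x)=1$ for $|x|>K_0$, and $\ell\in L^q_{\mathrm{loc}}$ for all $q<\infty$ by Young's inequality. Derivatives in $E$ are estimated up to an arbitrary fixed order $n_0$.

\subsection{The Coulomb Green function}
Consider the radial equation
\begin{align}\label{eq:ode}
y''+(E+r^{-1})y=0\qquad(r>0).
\end{align}
Let $\phi(r,E)$ be the solution with $\phi(0)=0$ and $\phi'(0)=1$, which is entire in $E$. For $E=k^2>0$, let $\phi_+(r,E)$ be the outgoing solution with $\phi_+(0)=1$. For $x,z\in\R^3$ we put
\[
u=\tfrac12(|x|+|z|+|x-z|),\qquad v=\tfrac12(|x|+|z|-|x-z|),
\]
so that $0\le v\le|x|\wedge|z|$ and $|x|\vee|z|\le u\le|x|+|z|$. The formula of Hostler and Pratt \cite{HP,Ho} states that $G(E)=(H-E-i0)^{-1}$ has the kernel
\begin{align}\label{eq:HP}
G(x,z;E)=\frac{\phi_+(u)\phi'(v)-\phi_+'(u)\phi(v)}{4\pi|x-z|}.
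\end{align}
It also holds for nonreal $E$, with $\phi_+$ the decaying solution. Stone's formula thus reduces the spectral measure of $H$ to the classical spectral measure of \eqref{eq:ode}. To state the result, we define for all real $E$
\[
\cE(x,z;E)=\varrho(E)\frac{\phi(u)\phi'(v)-\phi'(u)\phi(v)}{4\pi|x-z|},\qquad
\varrho(E)=\begin{cases}(1-e^{-\pi/\sqrt E})^{-1}&(E>0),\\ 1&(E\le0).\end{cases}
\]
For $E>0$, $\cE(E)=\pi^{-1}\im G(E)$ is the spectral density of $H$, and $\im\phi_+=\pi\varrho\phi$. The eigenvalues and eigenprojections of $H$ are
\begin{align}\label{eq:Pi}
E_\nu=-\frac1{4\nu^2},\qquad \Pi_\nu=\frac1{2\nu^3}\cE(E_\nu)\qquad(\nu=1,2,\dots).
\end{align}
Note that $\varrho\in C^\infty(\R)$ and $dE_\nu/d\nu=1/(2\nu^3)$.

\subsection{Radial solutions and their asymptotic properties}
We use two overlapping regimes, $E\le4$ and $E\ge1$. In the first one we set, for $E\ge-1/(2r)$,
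\[
\ka(r)=\ka(r,E)=(E+r^{-1})^{\frac12},\qquad S(r)=S(r,E)=\int_0^r\ka(s,E)\,ds.
\]

\begin{lemma}\label{lem:WKB}
Let $r\ge1$ and $E\le4$. We can write
\begin{align*}
&\phi=\ka^{-\frac12}\re(e^{iS}a_0),&&\phi'=\ka^{\frac12}\re(e^{iS}a_1)&&\text{for }E\ge-1/(2r),\\
&\phi_+=\ka^{-\frac12}e^{iS}b_0,&&\phi_+'=\ka^{\frac12}e^{iS}b_1&&\text{for }E\ge0,
\end{align*}
where $|\pa_E^na_j|,|\pa_E^nb_j|\lesssim\ka^{-2n}$ for $n\le n_0$. For $E\ge0$, the functions $a_0,b_0$ have nonzero limits $a_\infty(E),b_\infty(E)$ as $r\to\infty$, and
\begin{align}\label{eq:lead}
a_0(r,E)=a_\infty(0)+O(\ka),\qquad b_0(r,E)=b_\infty(0)+O(\ka).
\end{align}
\end{lemma}

\begin{proof}
This is the Liouville--Green method \cite{O}, with the phase normalized at a finite point. Write $f\in\mathcal S(m)$ if $|\pa_r^j\pa_E^nf|\lesssim m\,r^{-j}\ka^{-2n}$ for all $j,n$. Then $\ka\in\mathcal S(\ka)$ and $(r\ka)^{-2}\le2/r$. Starting from $\mathsf p=\ka$, we iterate the map $\mathsf p\mapsto(\ka^2+\mathsf p^{1/2}(\mathsf p^{-1/2})'')^{1/2}$ a large number $J$ of times. Each step gains a factor $(r\ka)^{-2}$. For $r\ge r_0\gg1$ we obtain $\mathsf p>0$ with $\mathsf p-\ka\in\mathcal S(r^{-2}\ka^{-1})$ such that
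\[
w=\mathsf p^{-\frac12}\exp\Big(i\int_{r_0}^r\mathsf p\,ds\Big)\quad\text{satisfies}\quad \frac{w''+\ka^2w}{w}\in\mathcal S(\ka^2r^{-J}).
\]
Since $\int_1^rs^{-2}\ka(s)^{-1}ds\lesssim1$ and $\ka$ decreases in $r$, the function $I=\int_{r_0}^r(\mathsf p-\ka)\,ds$ satisfies $|\pa_E^nI|\lesssim\ka^{-2n}$. So do $\ka^{1/2}e^{-iS}w$ and $\ka^{-1/2}e^{-iS}w'$.

We write a solution of \eqref{eq:ode} as $(y,y')=c_+(w,w')+c_-(\bar w,\bar w')$. Then $c'=\mathsf Bc$ with $|\pa_E^n\mathsf B|\lesssim r^{-J+3n/2}$. Take $J\ge3n_0+3$. For $y=\phi$ we integrate from $r_0$. Gronwall's inequality bounds $\pa_E^nc$ for $n\le n_0$, and $c_-=\bar c_+$. This gives $a_0$ and $a_1$.

For $E\ge0$ we can also integrate from infinity with $c(\infty)=(1,0)$. The resulting solution $y$ is $C^{n_0}$ in $E\in[0,4]$ and is outgoing for $E>0$. The derivatives of $c_-e^{-2iS}$ in $E$ of order at most $n_0$ are $O(r^{-1})$. Since $y$ and $\bar y$ are independent, $y$ is not a multiple of $\phi$, so $y(0)\ne0$. Thus $\phi_+=y/y(0)$, which gives $b_0$ and $b_1$. For $1\le r\le r_0$ the representations are trivial.

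For $E\ge0$ we have $c_+(r,E)=c_+(\infty,0)+O(r^{-1}+E)$ and $\mathsf p/\ka=1+O(r^{-1})$. Hence \eqref{eq:lead} reduces to $I(r,E)=I(\infty,0)+O(\ka)$. With $\ka=\ka(r,E)$, the difference is bounded by a constant times $\int_0^{\ka^{-2}}Es^{-1/2}ds+\int_{\ka^{-2}}^\infty s^{-3/2}ds\lesssim\ka$.
\end{proof}

For $r\le1$, the Frobenius expansions give $\phi=O(r)$, $\phi',\phi_+=O(1)$ and $\phi_+'=O(1+|\log r|)$, and the same bounds for the derivatives in $E$. Thus the numerators of $G$ and $\cE$ are bounded, with their derivatives in $E$, when $u\le1$ and $E\le 4$ is in the above ranges.

In the regime $E=k^2\ge1$ we use instead
\[
\ka=k,\qquad S(r)=S(r,E)=kr+\gamma\log\jap{kr},\qquad \gamma=\frac1{2k}.
\]

\begin{lemma}\label{lem:high}
For $k\ge1$ we have
\[
4\pi|x-z|\,G(x,z;k^2)=e^{i(S(u)-S(v))}(1+\alpha_1)+e^{i(S(u)+S(v))}\alpha_2,
\]
where $|\pa_k^n\alpha_j(u,v,k)|\lesssim k^{-1-n}$ uniformly in $0\le v\le u$.
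\end{lemma}

\begin{proof}
Let $\alpha$ denote any function with these bounds, and let $\rho=kr$. The integral representation of the Whittaker function $W_{i\gamma,1/2}(-2i\rho)$ gives
\[
\phi_+=e^{iS}b(\rho,\gamma),\qquad b(\rho,\gamma)=\int_0^\infty e^{-s}\Big(\frac{1-2i\rho/s}{\jap{\rho}}\Big)^{i\gamma}ds.
\]
The logarithm of the base is $O(1+|\log s|)$, and its imaginary part and its derivatives under $\rho\pa_\rho$ are bounded. So all $(\rho\pa_\rho)^j\pa_\gamma^nb$ are bounded, and $b(\rho,0)=1$. Since $k\pa_k=\rho\pa_\rho-\gamma\pa_\gamma$, we obtain
\[
\phi_+=e^{iS}(1+\alpha),\qquad \phi_+'=ike^{iS}(1+\alpha+\rho^{-1}\alpha).
\]
For $\rho\ge1$, the identities $\im\phi_+=\pi\varrho\phi$ and $\pi\varrho=k(1+\alpha)$ give $k\phi=\sin S+\re(e^{iS}\alpha)$ and $\phi'=\cos S+\re(e^{iS}\alpha)$. For $\rho\le2$, the power series in $(\rho,\gamma)$ gives $k\phi=\sin S+\rho\alpha$ and $\phi'=\cos S+\alpha$. We patch these with a cut-off in $\rho$ and insert them in \eqref{eq:HP}. The factor $(ku)^{-1}$ is compensated by $k\phi(v)$, because $v\le u$.
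\end{proof}

In both regimes, $S(0,E)=0$ and, for $n\ge1$ and $r\le r'$,
\begin{align}\label{eq:S}
\pa_r\pa_ES\sim\ka^{-1},\qquad|\pa_r\pa_E^nS|\lesssim\ka^{1-2n},\qquad \ka(r')\le\ka(r)\lesssim(r'/r)^{\frac12}\ka(r').
\end{align}
Hence, with $\ka=\ka(r\vee r')$, the phases $\Phi=S(r)\pm S(r')$ satisfy $|\pa_E\Phi|\gtrsim|r\pm r'|/\ka$ and $|\pa_E^n\Phi|\lesssim\ka^{2-2n}|\pa_E\Phi|$. Suppose that $f\in C^{n_0}$ is supported in an interval $I$ on which $\ka(r\vee r',E)\sim\ka_0$, and that $|\pa_E^nf|\le\Lambda^n$ for $n\le n_0$, where $\Lambda\gtrsim\ka_0^{-2}$. Integration by parts then gives
\begin{align}\label{eq:nonst}
\Big|\int e^{i(S(r)\pm S(r'))}f(E)\,dE\Big|\lesssim|I|\Big(1+\frac{|r\pm r'|}{\ka_0\Lambda}\Big)^{-n_0}.
\end{align}

We next extract the phase from the $L^2$-valued functions
\[
G_x(E)=1_K\sigma\,G(x,\cdot\,;E),\qquad e_x(E)=1_K\sigma\,\cE(x,\cdot\,;E).
\]

\begin{lemma}\label{lem:amp}
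Let $r=|x|$. In each regime, $G_x=e^{iS(r)}g_x$ for $E\ge0$ and $e_x=\re(e^{iS(r)}h_x)$ for $E\ge-1/(2r+2K)$, where
\[
\|\pa_E^ng_x\|,\ \|\pa_E^nh_x\|\lesssim\ell(x)M(r,E)\Big(\frac K{\ka(r\vee K)}+\frac1{\ka(r\vee K)^2}\Big)^n
\]
for $n\le n_0$, and
\[
M(r,E)=\begin{cases}\jap{r}^{-1/4}&(r\le2K),\\ K^{3/4}r^{-1}\big(\ka(K)/\ka(r)\big)^{1/2}&(r>2K).\end{cases}
\]
In particular $M(r,E)\lesssim\jap{r}^{-1/4}$ for all $r$.
\end{lemma}

\begin{proof}
We insert Lemma \ref{lem:WKB} or Lemma \ref{lem:high} and write $e^{iS(u)}=e^{iS(r)}e^{i(S(u)-S(r))}$. Since $0\le u-r\le K$ and $v\le K$, \eqref{eq:S} shows that each derivative in $E$ costs at most the factor in parentheses. With $\tilde\ka(s)=\ka(s\vee1)$, it remains to bound
\[
\int_{|z|\le K}\frac{\sigma(z)^2}{|x-z|^2}\,\frac{\tilde\ka(v)}{\tilde\ka(u)}\,dz
\]
by a constant times $\ell(x)^2M(r,E)^2$. Put $s=|z|$. We have $u\sim r\vee s$, and we may also replace $v$ by $r\wedge s$. This is clear on $\supp U_1$ and where $v\ge(r\wedge s)/2$. On the rest of the sphere $|z|=s$ we have $|x-z|\sim r\vee s$, and the area element is $4\pi sr^{-1}|x-z|\,dv$. By \eqref{eq:S}, the mean of $\tilde\ka(v)$ over $0\le v\le(r\wedge s)/2$ is $O(\tilde\ka(r\wedge s))$, which justifies the replacement.

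If $r\le2K$, the resulting ratio is $O(\jap{r\vee s}^{1/2}\jap{r\wedge s}^{-1/2})$, and the integral is $O(\ell(x)^2\jap{r}^{-1/2})$. If $r>2K$, the ratio is $O(K^{1/2}\jap{s}^{-1/2}\ka(K)/\ka(r))$ and $|x-z|\sim r$, so the integral is $O(K^{3/2}r^{-2}\ka(K)/\ka(r))$.
\end{proof}

\subsection{The limiting absorption principle}
We use the following case of a theorem of Fournais and Skibsted \cite[Theorem 1.1]{FS}. Let $V=-c\jap{x}^{-1}+V_2$ with $c>0$, where $V_2$ is real, $\Delta$-compact and $O(|x|^{-2})$ at infinity, and suppose that unique continuation holds for $-\Delta+V$. Then, for $s>3/4$, the operator $\jap{x}^{-s}(-\Delta+V-\zeta)^{-1}\jap{x}^{-s}$ is bounded and uniformly continuous in norm on bounded subsets of the open first quadrant. (Scaling removes any restriction on the size of the subset.)

This applies to $H$, $P$ and $H+1_KU$. Unique continuation holds for them by \cite{JK}, since their potentials are in $L^2_{\mathrm{loc}}$. By elliptic regularity the weighted resolvents map $H^{-1}$ to $H^1$, so the weight may be replaced by $\sigma$. We set $\cG(E)=\sigma G(E)\sigma$.

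\begin{lemma}\label{lem:LAP}
We have $\|\cG(k^2)\|\lesssim\jap{k}^{-2/3+\delta}$ for $k\ge0$. For an interval $I\subset(0,\infty)$ and $F\in L^2(I;L^2)$,
\begin{align}\label{eq:smooth}
\Big\|\int_I\cE(E)\sigma F(E)\,dE\Big\|^2+\Big\|\int_IG(E)\sigma F(E)\,dE\Big\|^2\lesssim\sup_I\|\cG\|\int_I\|F(E)\|^2dE.
\end{align}
\end{lemma}

\begin{proof}
For the first claim we may assume $k\ge1$. Let $G_0=(-\Delta-k^2-i0)^{-1}$ and $s=0.55$. We interpolate Agmon's bound $\|\jap{x}^{-s}G_0\jap{x}^{-s}\|\lesssim k^{-1}$ \cite{A} with $\|G_0\|_{L^{4/3}\to L^4}\lesssim k^{-1/2}$ \cite{KRS}, at the parameter $\vartheta=2/3+2\delta$. Since $\jap{x}^{s(1-\vartheta)}\sigma\in L^{4/\vartheta}$, this gives $\|\sigma G_0\sigma\|\lesssim k^{-2/3+\delta}$. By Lemma \ref{lem:high},
\[
|(G-G_0)(x,z)|\lesssim k^{-1}|x-z|^{-1}\log(2+k|x|+k|z|).
\]
So $1_{K_0}\sigma(G-G_0)\sigma$ and its transpose have Hilbert--Schmidt norm $O(k^{-1}\log 2k)$.

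For $|x|>K_0$ we have $\sigma\le\jap{x}^{-2/3}\le k^{2/3}\jap{kx}^{-2/3}$. It therefore suffices to show that $\|\jap{kx}^{-2/3}G\jap{kx}^{-2/3}\|\lesssim k^{-2}$. By scaling, this is the limiting absorption principle at energy $1$ for $H_\tau=-\Delta-\tau|x|^{-1}$, uniformly in $\tau=1/k\in(0,1]$. It follows from Mourre's theorem \cite{M,JMP}. Indeed, the generator $\mathsf D$ of dilations satisfies $i[H_\tau,\mathsf D]=2H_\tau+\tau|x|^{-1}\ge2H_\tau$, and the iterated commutators are $H_\tau$-bounded uniformly in $\tau$.

The estimate \eqref{eq:smooth} is Kato's smoothing argument \cite{K}. By exhaustion we may take $I$ compact. The first term equals $\int_I(\sigma\cE\sigma F,\bar F)\,dE$. For the second one, let $\mathsf R(\zeta)=(H-\zeta)^{-1}$ and use
\[
\mathsf R(E'-i\tau)\mathsf R(E+i\tau)=\frac{\mathsf R(E+i\tau)-\mathsf R(E'-i\tau)}{E-E'+2i\tau}.
\]
Convolution with $(E\pm2i\tau)^{-1}$ is bounded on $L^2(\R;L^2)$ uniformly in $\tau>0$, and we let $\tau\to0$.
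\end{proof}

\subsection{Oscillatory integral representation of the wave operators}
For a bounded operator-valued function $\Gamma$ we define
\[
A[\Gamma]=\int_0^\infty G(E)\sigma\Gamma(E)\sigma\cE(E)\,dE.
\]
Then $A[\Gamma]E_{\ac}(H)=A[\Gamma]$. By \eqref{eq:smooth} and its dual,
\begin{align}\label{eq:L2}
\|A[\Gamma]\|\lesssim\sup_{\supp\Gamma}\|\cG\|\cdot\sup\|\Gamma\|.
\end{align}
If $\Gamma=1_K\Gamma1_K$ has bounded support in $E$, the kernel is
\begin{align}\label{eq:kernel}
A[\Gamma](x,y)=\int_0^\infty(\Gamma(E)e_y(E),G_x(E))\,dE.
\end{align}
By Lemma \ref{lem:amp}, this is a sum of two oscillatory integrals with phases $S(|x|)\pm S(|y|)$.

Let $Q=U\sigma^{-2}$, so that $|Q|\lesssim\jap{x}^{-3/2+2\delta}$. We put $Q_K=1_KQ$, with the convention $Q_{K_0/2}=0$, and $q_K=Q_K-Q_{K/2}$.

\begin{proposition}\label{prop:rep}
We have $W_-=E_{\ac}(H)-\sum_KA[\Gamma_K]$ with convergence in norm, where $\Gamma_K=1_K\Gamma_K1_K$ and $\sigma\Gamma_K\sigma$ does not depend on $\delta$. For $E\ge0$ and $n\le n_0$,
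\begin{align}\label{eq:Gamma}
\|\pa_E^n\Gamma_K\|\lesssim K^{-\frac32+2\delta}\Big(\frac{K^{1+\delta}}{\ka(K)}\Big)^n,\qquad\|\Gamma_K-q_K\|\lesssim K^{-\frac32+2\delta}\|\cG\|.
\end{align}
\end{proposition}

\begin{proof}
The weight $\sigma$ is locally smooth on $(0,\infty)$ for both $H$ and $P$. By smooth scattering theory \cite{K,Y}, $W_-$ exists, is complete, and equals $E_{\ac}(H)-A[T]$, where $T=(1+Q\cG)^{-1}Q$. The inverse is bounded uniformly in $E\ge0$. For large $E$ this follows from Lemma \ref{lem:LAP}. For bounded $E$ it follows from $(1+Q\cG)^{-1}=1-Q\sigma(P-E-i0)^{-1}\sigma$.

The same holds for each $Q_K$, and uniformly in $K$ because $\|Q-Q_K\|\to0$. Thus $T_K=(1+Q_K\cG)^{-1}Q_K$ converges to $T$ uniformly in $E$. We set
\[
\Gamma_K=T_K-T_{K/2}=(1-T_K\cG)\,q_K\,(1-\cG T_{K/2}).
\]
Only $\cG_K=1_K\cG1_K$ enters this formula, and it proves all the claims except the bounds on the derivatives.

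Let $\tau=K/\ka(K)$. Lemmas \ref{lem:WKB} and \ref{lem:high} give $|\pa_E^nG(x,z)|\lesssim K^{1/4}\tau^n|x-z|^{-1}$ for $|x|,|z|\le K$. Hence $\|\pa_E^n\cG_K\|\lesssim_n K^C\tau^n$ for every $n$, whereas $\|\cG_K\|\lesssim1$. On an interval of length $1/\tau$, $\ka(K)$ varies by a bounded factor. We apply the Landau--Kolmogorov inequality on such an interval, between the order $0$ and an order much larger than $n_0/\delta$. It gives $\|\pa_E^n\cG_K\|\lesssim K^\delta\tau^n$ for $n\le n_0$. Now \eqref{eq:Gamma} follows from $\pa_ET_K=-T_K(\pa_E\cG_K)T_K$ and the Leibniz rule.
\end{proof}

We split each term at the energy $K^{-3/2}$. This is the reciprocal of the time that a particle of zero energy needs to cross the ball $|x|\le K$. Thus
\begin{align}\label{eq:split}
A[\Gamma_K]=A_K^{\mathrm{low}}+\sum_{\e=2^jK^{-3/2},\ j\ge1}A[\beta_\e\Gamma_K],\qquad A_K^{\mathrm{low}}=A[\chi(K^{3/2}E)\Gamma_K].
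\end{align}
From now on we write $r=|x|$ and $r'=|y|$.

\section{The wave operators in the middle and high energy regimes}

In this section $\e\ge K^{-3/2}$, $\lambda=1\vee\e^{1/2}$ and $N=\lambda K$. We use the regime $E\le4$ if $\e\le2$, and the regime $E\ge1$ otherwise.

\begin{thm}\label{thm:mid}
For $1<p<\infty$ there is $\theta>0$ such that $\|A[\beta_\e\Gamma_K]\|_{L^p\to L^p}\lesssim N^{-\theta}$. In particular, these norms are summable over all pairs $(K,\e)$ in \eqref{eq:split}.
\end{thm}

\subsection{A bound by radial localization}

\begin{lemma}\label{lem:loc}
Let $\Gamma=1_K\Gamma1_K$ satisfy $\|\Gamma\|\le a$ and $\|\pa_E^n\Gamma\|\lesssim(K^{1+\delta}/\ka(K))^n$ on $\supp\beta_\e$ for $0\le n\le n_0$, where $n_0$ is sufficiently large in terms of $\delta$. Then, for $1<q<\infty$,
\[
\|A[\beta_\e\Gamma]\|_{L^q\to L^q}\lesssim1+N^{C\delta}\lambda^{\frac23}K^{\frac32}a.
\]
\end{lemma}

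\begin{proof}
Let $A=A[\beta_\e\Gamma]$ and $D=N^{2\delta}K$. Suppose first that $|r-r'|\ge D$. Since $\e\ge K^{-3/2}$, we have $\e^{-1}\lesssim K/\ka(K)$. Also $\ka^{-2}\lesssim\e^{-1}$ at every radius, and $M(r,E)\lesssim K^C\jap{r}^{-1}$. So \eqref{eq:nonst} applies to \eqref{eq:kernel} with $\Lambda\sim K^{1+\delta}/\ka(r\vee r')$, and
\[
|A(x,y)|\lesssim N^C\frac{\ell(x)\ell(y)}{\jap{r}\jap{r'}}\Big(\frac{K^{1+\delta}}{|r-r'|}\Big)^{n_0}\lesssim\frac{\ell(x)\ell(y)}{\jap{r}\jap{r'}\jap{r-r'}^4}.
\]
This part of the kernel defines a bounded operator on $L^q$. We use Schur's test where $r,r'>K_0$ and H\"older's inequality elsewhere.

For the rest, we apply the two estimates in \eqref{eq:smooth} to the rows and the columns of $A$ respectively. Since $\e\,\ka(K)/\ka(r)\lesssim\e^{1/2}\ka(K)\lesssim\lambda^2$ on $\supp\beta_\e$, we get
\[
\|A(x,\cdot)\|+\|A(\cdot,x)\|\lesssim\lambda^{-\frac13+\delta}a\,\ell(x)\Big(\int_{\e/2}^{2\e}M(r,E)^2dE\Big)^{\frac12}\lesssim\lambda^{\frac23+\delta}a\,\ell(x)\frac K{K+r}.
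\]
The shell $\Sigma_x=\{y:|r-r'|\le D\}$ has volume $|\Sigma_x|\sim D(D+r)^2$. For $q\ge2$, H\"older's inequality gives
\[
\int_{\Sigma_x}|A(x,y)f(y)|\,dy\lesssim N^{C\delta}\lambda^{\frac23}K^{\frac32}a\,\ell(x)\Big(\frac1{|\Sigma_x|}\int_{\Sigma_x}|f|^q\Big)^{\frac1q}.
\]
Since $\int_{\Sigma_y}\ell(x)^q|\Sigma_x|^{-1}dx\lesssim1$, the claim follows for $q\ge2$. For $q<2$ we argue with the transpose.
\end{proof}

\subsection{The first Born term at high energy}

\begin{lemma}\label{lem:Born}
For $\e>2$ and $1\le q\le\infty$, we have $\|A[\beta_\e q_K]\|_{L^q\to L^q}\lesssim(\log N)^6$.
\end{lemma}

\begin{proof}
The potential $V=\sigma^2q_K$ is the restriction of $U$ to a dyadic shell, or to $\{|x|\le K_0\}$. By \eqref{eq:U},
\begin{align}\label{eq:V}
\|\jap{z}^{\frac54}V\|\lesssim1,\qquad\sup_y\int|V(z)|\frac{1+|y|+|z|}{|y-z|}\,dz\lesssim1.
\end{align}
The kernel in question is
\[
\frac2\pi\int V(z)\int_0^\infty\beta_\e(k^2)\,G(x,z;k^2)\im G(y,z;k^2)\,k\,dk\,dz.
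\]
If $G$ is replaced by $G_0$, we obtain, up to sign, the first Born term of the wave operator for the pair $(-\Delta+V,-\Delta)$, composed with $\beta_\e(-\Delta)$. Yajima \cite[\S2]{Ya} proved that this Born term is bounded on $L^q(\R^3)$ for $1\le q\le\infty$, with norm $O(\|\jap{z}^sV\|)$ for any $s>1$; see also \cite[\S5]{BS}. So it suffices to bound the difference of the two kernels.

We insert Lemma \ref{lem:high} and write $u',v'$ for the variables attached to $(y,z)$. The product of the two Green functions is a finite sum of terms with phases $k(t\pm t')+\gamma\mathcal L$, where
\[
t\in\{|x-z|,\,|x|+|z|\},\qquad t'\in\{|y-z|,\,|y|+|z|\},
\]
and $\mathcal L$ is $\log\jap{ku}\pm\log\jap{ku'}$ plus a signed sum of $\log\jap{kv}$ and $\log\jap{kv'}$. We have $v,v',|u-t|,|u'-t'|\le K$. Hence
\[
|\mathcal L|\lesssim\mathcal M:=\log N+\log\jap{\lambda(t\pm t')},\qquad (k\pa_k)^n\mathcal L=O(1)\quad(n\ge1).
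\]
The free expression is obtained by setting $\gamma\mathcal L=\alpha_1=\alpha_2=0$. The $n$-th derivative in $k$ of the difference of the amplitudes is therefore $O(\lambda^{-1-n}\mathcal M^{n+1})$. After five integrations by parts, the difference of the kernels is bounded by a constant times
\[
(\log N)^6\sum_{t,t'}\int|V(z)|\frac{\lambda\jap{\lambda(t-t')}^{-4}}{|x-z|\,|y-z|}\,dz.
\]
For either choice of $t$, the map $x\mapsto t$ pushes the measure $|x-z|^{-1}dx$ forward to a measure bounded by $4\pi t\,dt$. The integral in $x$ of the last fraction is thus $O((1+t')/|y-z|)$, and $t'\le|y|+|z|$. The same holds with $x$ and $y$ exchanged. We conclude by \eqref{eq:V} and Schur's test.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mid}]
By \eqref{eq:L2}, \eqref{eq:Gamma} and Lemma \ref{lem:LAP}, $\|A[\beta_\e\Gamma_K]\|\lesssim N^{-1/2}$. If $\e\le2$, we apply Lemma \ref{lem:loc} to $\Gamma_K$ with $a\sim K^{-3/2+2\delta}$. If $\e>2$, we apply it to $\Gamma_K-q_K$ with $a\sim\lambda^{-2/3+\delta}K^{-3/2+2\delta}$, and we add Lemma \ref{lem:Born}. In both cases
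\[
\|A[\beta_\e\Gamma_K]\|_{L^q\to L^q}\lesssim N^{C\delta}\qquad(1<q<\infty).
\]
The operator does not depend on $\delta$. Given $p\neq2$, we choose $q$ so that $p$ lies strictly between $2$ and $q$, take $\delta$ small, and interpolate. Summability follows because, for each $K$, only $O(\log K)$ values of $\e$ are below $2$.
\end{proof}

\section{The wave operators in the low energy regime}

\subsection{Extension below the threshold}
We fix $\delta=1/100$ and $n_0=10^4$, and use the regime $E\le4$. Set
\[
L=K^{1+\delta},\qquad R_0=4K^{1+2\delta}.
\]
The parameter $R$ runs over $R_0,2R_0,4R_0,\dots$. We divide $\R^3$ into the ball $X_{R_0}=\{r\le R_0\}$ and the shells $X_R=\{R/2<r\le R\}$, $R>R_0$. On $X_R$ we use the energy window
\[
\eta=\frac c{LR^{1/2}+R},
\]
where $0<c\le1/8$ is an absolute constant fixed in Lemma \ref{lem:bound}. We note that
\begin{align}\label{eq:margin}
L+R^{\frac12}\lesssim R^{1-\frac\delta2}.
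\end{align}

For $x\in X_R$ and $E\ge0$ we put $f_x(E)=\chi(K^{3/2}E)\,\Gamma_K(E)^{\mathsf T}g_x(E)$. Then
\[
A_K^{\mathrm{low}}(x,y)=\int_0^\infty e^{iS(r,E)}(f_x(E),e_y(E))\,dE.
\]
We continue $f_x$ to negative energies by
\[
f_x(E)=\chi(-2E/\eta)\sum_{n\le n_0}\frac{E^n}{n!}\,\pa_E^nf_x(0)\qquad(E<0).
\]
The resulting function is $C^{n_0}$ and vanishes for $E\le-\eta$. By Lemma \ref{lem:amp} and \eqref{eq:Gamma},
\begin{align}\label{eq:fx}
\|\pa_E^nf_x(E)\|\lesssim\ell(x)K^{-\frac32+2\delta}M(r,0)\,\eta^{-n}\qquad(E\le2\eta,\ n\le n_0).
\end{align}
The correction is defined by
\[
B_K(x,y)=\sum_{\nu:\,E_\nu>-\eta}\frac1{2\nu^3}\,e^{iS(r,E_\nu)}(f_x(E_\nu),e_y(E_\nu)).
\]
By \eqref{eq:Pi}, $B_K(x,\cdot)=\sum_\nu e^{iS(r,E_\nu)}\Pi_\nu\sigma f_x(E_\nu)$. This series converges in $L^2$ for almost every $x$, since $\|1_K\sigma\Pi_\nu\sigma1_K\|=O_K(\nu^{-3})$. Each row of $B_K$ thus lies in the closed span of the bound states, and
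\begin{align}\label{eq:annih}
B_KE_{\ac}(H)=0.
\end{align}

\begin{thm}\label{thm:low}
For $1<p<\infty$, we have $\|A_K^{\mathrm{low}}+B_K\|_{L^p\to L^p}\lesssim K^{-1/8}$.
\end{thm}

For $x\in X_R$ we write $(A_K^{\mathrm{low}}+B_K)(x,y)=\sum_\e A_\e(x,y)$, where $\e=2^j\eta\lesssim K^{-3/2}$ with $j\ge0$, and
\begin{align*}
A_\e(x,y)&=\int\beta_\e(E)\,e^{iS(r,E)}(f_x,e_y)\,dE\qquad(\e>\eta),\\
A_\eta(x,y)&=\int_0^\infty\chi(E/\eta)\,e^{iS(r,E)}(f_x,e_y)\,dE+B_K(x,y).
\end{align*}
We call a kernel \emph{negligible} if it is $O(\ell(x)\ell(y)(R+r')^{-10})$ for $x\in X_R$ and all $R$. By H\"older's inequality, a negligible kernel has norm $O(K^{-1})$ on $L^p$.

\subsection{The sum over the bound states}
The next lemma shows that the endpoint $E=0$ has disappeared from $A_\eta$.

\begin{lemma}\label{lem:bound}
There are absolute constants $C_0\ge4$ and $c>0$ such that the following holds for $x\in X_R$.

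\noindent$(i)$ For $r'\ge C_0R$, the kernel $A_\eta(x,y)$ is negligible.

\noindent$(ii)$ For $r'\le C_0R$, up to a negligible kernel,
\[
A_\eta(x,y)=\int_{-\eta}^{2\eta}\chi(E/\eta)\,e^{iS(r,E)}(f_x(E),e_y(E))\,dE.
\]
\end{lemma}

\begin{proof}
$(i)$ We first prove a Combes--Thomas estimate \cite{CT} adapted to the speed $R^{-1/2}$. Let $\zeta=E+is$ with $s\ne0$ and $|\zeta|\le1/(2R)$, and let $f\in H^{-1}$ be supported in $\{|z|\le K\}$. We claim that, with an absolute constant $c_0>0$,
\begin{align}\label{eq:CT}
|((H-\zeta)^{-1}f)(y)|\lesssim|s|^{-1}e^{-c_0|s|R^{1/2}r'}\|f\|_{H^{-1}}\qquad(r'\ge4R).
\end{align}
Put $\alpha=2c_0|s|R^{1/2}$, $\varphi(z)=\alpha\min((|z|-R)_+,r'/2)$ and $w=e^\varphi(H-\zeta)^{-1}f$. Then
\[
(H-\zeta-|\nabla\varphi|^2)w+\nabla\varphi\cdot\nabla w+\mathrm{div}(w\nabla\varphi)=f.
\]
Let $\psi$ vanish for $|z|\le R/2$, equal $1$ for $|z|\ge R$, and satisfy $|\nabla\psi|\lesssim R^{-1}$. On $\supp\psi$ we have $f=0$ and $|z|^{-1}+|\zeta|+\alpha^2\lesssim R^{-1}$. Testing with $\psi^2\bar w$ therefore gives $\|\psi\nabla w\|\lesssim R^{-1/2}\|w\|$. Next we test with $\bar w$. The real part gives $\|w\|_{H^1}\lesssim\|w\|+\|f\|_{H^{-1}}$, and the imaginary part gives
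\[
|s|\,\|w\|^2\le2\alpha\|\psi\nabla w\|\,\|w\|+\|f\|_{H^{-1}}\|w\|_{H^1}.
\]
For small $c_0$ the first term on the right is absorbed, and $\|w\|\lesssim|s|^{-1}\|f\|_{H^{-1}}$. Interior elliptic regularity on the unit ball around $y$ now yields \eqref{eq:CT}.

Let $\tilde f(E+is)=\chi(|s|/\eta)\sum_{n<n_0}\frac{(is)^n}{n!}\pa_E^n[\chi(E/\eta)f_x(E)]$. This function is supported in $|\zeta|\le3\eta$, and $\|\bar\pa\tilde f\|\lesssim\ell(x)\eta^{-1}(|s|/\eta)^{n_0-1}$ by \eqref{eq:fx}. The phase $S(r,\zeta)$ is holomorphic for $|\zeta|\le1/(2R)$, where $|\im S(r,\zeta)|\le R^{3/2}|s|$. The kernel $A_\eta(x,\cdot)$ is an integral against the full spectral measure of $H$, so the Helffer--Sj\"ostrand formula gives
\[
A_\eta(x,\cdot)=\frac1\pi\iint e^{iS(r,\zeta)}(H-\zeta)^{-1}\sigma\,\bar\pa\tilde f(\zeta)\,dE\,ds.
\]
Multiplication by $\sigma$ maps $L^2$ to $H^{-1}$. We take $C_0=4\vee(2/c_0)$. For $r'\ge C_0R$, \eqref{eq:CT} gives
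\[
|A_\eta(x,y)|\lesssim\ell(x)\int_0^\infty\Big(\frac s\eta\Big)^{n_0-1}e^{-c_0sR^{1/2}r'/2}\,\frac{ds}s\lesssim\ell(x)\Big(\frac{L+R^{1/2}}{r'}\Big)^{n_0-1}.
\]
This is negligible by \eqref{eq:margin}.

$(ii)$ If $c\le1/(4C_0)$, Lemma \ref{lem:amp} applies to $e_y$ for $E\ge-\eta$. Then $B_K(x,y)$ is the sum of two series
\[
\sum_\nu\frac1{2\nu^3}e^{i\Phi(E_\nu)}\mathsf f(E_\nu),\qquad\Phi=S(r)\pm S(r'),\qquad|\pa_E^n\mathsf f|\lesssim\ell(x)\ell(y)\eta^{-n}.
\]
We regard $\nu>0$ as a continuous variable. On the support of the summand, $\nu\ge(4\eta)^{-1/2}$ and $|\pa_\nu^nE_\nu|\lesssim\eta\nu^{-n}$. By \eqref{eq:S}, $|\pa_E^n\Phi|\lesssim R^{n+1/2}$ for $n\ge1$. Since $R\eta\le c$, we obtain
\[
|\pa_\nu^n(\nu^{-3}\mathsf f(E_\nu))|\lesssim\ell(x)\ell(y)\nu^{-3-n},\qquad|\pa_\nu^n\Phi(E_\nu)|\le C_n\,c^{\frac32}\nu^{1-n}\quad(n\ge1),
\]
with $C_n$ independent of $c$. We fix $c$ so small that $|\pa_\nu\Phi(E_\nu)|\le\pi$, and apply the Poisson summation formula. For $j\ne0$ the phase $\Phi(E_\nu)-2\pi j\nu$ has derivative at least $\pi|j|$ in modulus. Integrating by parts $n_0$ times, we find that the $j$-th term is $O(\ell(x)\ell(y)|j|^{-n_0}\eta^{n_0/2})$. The sum of these terms is negligible. Since $dE_\nu=d\nu/(2\nu^3)$, the term $j=0$ equals $\int_{-\eta}^0e^{i\Phi}\mathsf f\,dE$. This proves $(ii)$.
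\end{proof}

\subsection{The $L^p$-boundedness of the extension}

\begin{proof}[Proof of Theorem \ref{thm:low}]
By Lemma \ref{lem:bound}, we may discard $A_\eta$ for $r'\ge C_0R$ and replace it by the integral in $(ii)$ otherwise. Every $A_\e$ is then a sum of two oscillatory integrals with compactly supported $C^{n_0}$ amplitudes. By Lemma \ref{lem:amp}, \eqref{eq:Gamma} and \eqref{eq:fx},
\begin{align}\label{eq:size}
|A_\e(x,y)|\lesssim\ell(x)\ell(y)K^{-\frac32+2\delta}\,\e\,M(r,\e)M(r',\e).
\end{align}
If $r\vee r'\ge R/2$, each derivative of the amplitudes costs at most a constant times $L/\ka(r\vee r',\e)+\e^{-1}$. By \eqref{eq:nonst}, the term with phase $S(r)\pm S(r')$ then satisfies \eqref{eq:size} with the extra factor
\begin{align}\label{eq:gain}
\Big(1+\frac{|r\pm r'|}{D_\e}\Big)^{-n_0},\qquad D_\e:=L+\frac{\ka(R,\e)}\e\lesssim L+R^{\frac12}.
\end{align}
There are $O(\log R)$ values of $\e$. By \eqref{eq:margin}, the region $r'\ge2R$ gives a negligible kernel. For $R>R_0$, so do the region $r'\le R/4$ and the terms with phase $S(r)+S(r')$.

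\step{The region near the origin}
Let $r\le R_0$ and $r'\le2R_0$. Summing \eqref{eq:size} over $\e\lesssim K^{-3/2}$, we bound the kernel by a constant times
\[
K^{-3+2\delta}\ell(x)\jap{x}^{-\frac14}\ell(y)\jap{y}^{-\frac14}.
\]
One of $p,p'$ is at most $2$. H\"older's inequality therefore bounds the norm on $L^p$ by a constant times $K^{-3+2\delta}R_0^{11/4}\lesssim K^{-1/8}$.

\step{The diagonal regions}
Let $R>R_0$, $x\in X_R$ and $R/4\le r'\le2R$. These regions have bounded overlap in each variable, so it suffices to prove a bound uniform in $R$. Here $\ell(x)=\ell(y)=1$, $r,r'>2K$ and $\ka(K,\e)\sim K^{-1/2}$. Thus \eqref{eq:size} and \eqref{eq:gain} give
\begin{align}\label{eq:diag}
|A_\e(x,y)|\lesssim K^{-\frac12+2\delta}R^{-2}\frac\e{\ka(R,\e)}\Big(1+\frac{|r-r'|}{D_\e}\Big)^{-n_0}.
\end{align}
By Schur's test, the norm of this piece is $O(K^{-1/2+2\delta}(1+L\e^{1/2}))=O(K^{-1/4+3\delta})$. Let $m$ be a large absolute constant and let
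\[
\mathcal I=\{\e:\ K^m/R\le\e\le K^{-m}\}.
\]
Since $\eta\gtrsim(LR)^{-1}$, only $O(\log K)$ values of $\e$ lie outside $\mathcal I$. Their total contribution is $O(K^{-1/8})$.

\step{The singular integral}
The number of elements of $\mathcal I$ is unbounded as $R\to\infty$, so we extract a leading term. Let $\e\in\mathcal I$, $E=k^2\sim\e$, $x=r\omega$, $y=r'\omega'$, and put $\mathsf e=\e^{1/2}+(R\e)^{-1}$. Then $D_\e\sim\e^{-1/2}$. For $|z|\le K$ we have
\[
v=\tfrac12(|z|+\omega\cdot z)+O(K^2/R),\qquad S(u)-S(r)=O(K\e^{\frac12}),\qquad\ka(u)=k(1+O(\mathsf e)).
\]
Moreover $|\pa_v\phi'(v,E)|+|\pa_E\phi'(v,E)|\lesssim K^C$. In the numerators of $G$ and $\cE$, the term containing $\phi(v)$ carries $\ka(u)^{1/2}$ in place of $\ka(u)^{-1/2}$. Together with \eqref{eq:lead}, this gives, in $L^2$,
\[
g_x=\frac{b_\infty(0)\psi_\omega+O(K^C\mathsf e)}{r\,k^{1/2}},\qquad h_y=\frac{a_\infty(0)\psi_{\omega'}+O(K^C\mathsf e)}{r'k^{1/2}},
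\]
where $\psi_\omega(z)=(4\pi)^{-1}1_K\sigma\,\phi'(\frac12(|z|+\omega\cdot z),0)$. Since $|\phi'(v,0)|\lesssim\jap{v}^{-1/4}$, we have $\|\psi_\omega\|\lesssim K^{1/2}$. Hence
\[
\mathsf m(\omega,\omega'):=b_\infty(0)\overline{a_\infty(0)}\,(\Gamma_K(0)\psi_{\omega'},\psi_\omega)=O(K^{-\frac12+2\delta}).
\]
We also have $\Gamma_K(E)=\Gamma_K(0)+O(K^C\e)$ and $S(r)-S(r')=k(r-r')+O(\mathsf e\,\e^{1/2}|r-r'|)$. Let $A_\e^-$ be the part of $A_\e$ with phase $S(r)-S(r')$, and let
\[
A_\e^0(x,y)=\frac{\mathsf m(\omega,\omega')}{rr'}\int_0^\infty\beta_\e(k^2)e^{ik(r-r')}dk.
\]
Put $\xi=1+\e^{1/2}|r-r'|$. Comparing the integrands gives $|A_\e^--A_\e^0|\lesssim K^C\mathsf e\,R^{-2}\e^{1/2}\xi$. On the other hand, both kernels are $O(R^{-2}\e^{1/2}\xi^{-5})$, as in \eqref{eq:diag}. We take the geometric mean of the two bounds and apply Schur's test. This gives
\[
\sum_{\e\in\mathcal I}\|A_\e^--A_\e^0\|_{L^p\to L^p}\lesssim K^C\sum_{\e\in\mathcal I}\mathsf e^{\frac12}\lesssim K^{C-\frac m4}\le K^{-1}
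\]
if $m$ is large enough.

Finally, $1_{\{k>0\}}\sum_{\e\in\mathcal I}\beta_\e(k^2)$ satisfies Mikhlin's condition uniformly in $K$ and $R$. For each $\omega$, the operator $\sum_{\e\in\mathcal I}A_\e^0$ applies this one-dimensional multiplier to the function
\[
r'\mapsto1_{[R/4,2R]}(r')\,r'\int_{S^2}\mathsf m(\omega,\omega')f(r'\omega')\,d\omega'
\]
and divides by $r$. Since $r\sim r'\sim R$, its norm on $L^p$ is $O(\sup|\mathsf m|)=O(K^{-1/2+2\delta})$ for $1<p<\infty$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:trans}]
With the range of $\e$ as in \eqref{eq:split}, we define
\[
\Omega_-=I-\sum_K(A_K^{\mathrm{low}}+B_K)-\sum_{K,\e}A[\beta_\e\Gamma_K],\qquad\Omega_+f=\overline{\Omega_-\bar f}.
\]
By Theorems \ref{thm:mid} and \ref{thm:low}, both series converge in operator norm on every $L^p$ with $1<p<\infty$. By \eqref{eq:annih}, \eqref{eq:split} and Proposition \ref{prop:rep}, $\Omega_\pm E_{\ac}(H)=W_\pm$. This proves Theorem \ref{thm:main}. Completeness and the intertwining property give
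\[
F(P)E_{\ac}(P)=W_\pm F(H)W_\pm^*=\Omega_\pm F(H)E_{\ac}(H)\Omega_\pm^*,
\]
and \eqref{eq:trans} follows. To obtain \eqref{eq:disp}, we interpolate \eqref{eq:GJZ} with the $L^2$ bound and apply \eqref{eq:trans}.
\end{proof}

\subsection{Unboundedness without the extension and at the endpoints}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
$(i)$ We use the transplantation argument of Mitjagin and Kenig--Stanton--Tomas \cite{KST}. Let $(J_nf)(x)=f(n^{-1/2}(x-ne_1))$. Conjugation by $J_n$ preserves operator norms on every $L^p$. On the core $C_c^\infty(\R^3)$, the operators $nJ_n^{-1}PJ_n$ converge to $-\Delta-1$, so they converge in the strong resolvent sense. The limit has no eigenvalues. Hence $J_n^{-1}E_{\ac}(P)J_n$ converges strongly on $L^2$ to the Fourier multiplier $1_{\{|\xi|>1\}}$. If $E_{\ac}(P)$ were bounded on $L^p$, Fatou's lemma would make this multiplier bounded on $L^p$. This contradicts Fefferman's theorem \cite{F}. The second claim follows from $W_\pm W_\pm^*=E_{\ac}(P)$.

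$(ii)$ Let $U$ be a small positive multiple of a nonzero radial function $0\le U_0\in C_c^\infty$. We identify a radial function $g(r)/r$ with $g$. For $0\le E\le4$, let $\phi_P$ be the regular solution of the radial equation for $P$, normalized by $\phi_P=\phi+t(E)\phi_+$ for large $r$. The coefficient $t$ is continuous, because $\phi_+$ is not a multiple of a real solution. For large $r$ the Wronskian of $\phi$ and $\phi_P$ equals $\int U\phi\phi_P\,dr$. At $E=0$ this is nonzero for small $U$, so $t(0)\ne0$. The operator $W_-$ maps $\int\phi(r,k^2)\tilde g(k)\,dk$ to $\int\phi_P(r,k^2)\tilde g(k)\,dk$.

Let $g(s)=\int e^{iks}\hat g(k)\,dk$ with $\hat g\in C_c^\infty(\{0<|k|<2\})$. For large $\rho$ we define the scattering state
\[
g_\rho(r)=2\int_0^\infty\phi(r,k^2)\,k^{\frac12}\left(\frac{e^{-iS(\rho,k^2)}\hat g(k)}{a_\infty(k^2)}+\frac{e^{iS(\rho,k^2)}\hat g(-k)}{\overline{a_\infty(k^2)}}\right)dk.
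\]
Lemma \ref{lem:WKB} and \eqref{eq:nonst} give $|g_\rho(r)|\lesssim(r\wedge1)\jap{r-\rho}^{-4}$. They also give, for each $s$ and as $\rho\to\infty$,
\[
g_\rho(\rho+s)\to g(s),\qquad(W_-g_\rho)(\rho+s)\to(\mathsf s(D)g)(s),\qquad\mathsf s(k)=1+1_{\{k>0\}}\frac{2t\,b_\infty}{a_\infty}(k^2).
\]
Suppose that the inequality in $(ii)$ held for $p=1$ or $p=\infty$. Letting $\rho\to\infty$, we would get $\|\mathsf s(D)g\|_{L^p(\R)}\lesssim\|g\|_{L^p(\R)}$. By \eqref{eq:lead}, $\mathsf s$ has a nonzero jump at $k=0$. Dilating $g$, we would conclude that the Hilbert transform is bounded in the norm of $L^p(\R)$ on all $g$ with $\hat g\in C_c^\infty(\R\setminus\{0\})$. Such functions are dense in $C_0(\R)$ and in the mean-zero subspace of $L^1(\R)$, so this is false for both values of $p$.
\end{proof}

\begin{thebibliography}{CMY}
\bibitem[A]{A} S. Agmon, Spectral properties of Schr\"odinger operators and scattering theory, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 2 (1975), 151--218.
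\bibitem[B]{B} M. Beceanu, Structure of wave operators for a scaling-critical class of potentials, Amer. J. Math. 136 (2014), 255--308.
\bibitem[BS]{BS} M. Beceanu, W. Schlag, Structure formulas for wave operators, Amer. J. Math. 142 (2020), 751--807.
\bibitem[CMY]{CMY} H. Cheng, C. Miao, X. Yao, Endpoint mapping properties of wave operators for Schr\"odinger operators in dimensions $n\ge3$, arXiv:2610.00869.
\bibitem[CT]{CT} J. M. Combes, L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, Comm. Math. Phys. 34 (1973), 251--270.
\bibitem[DGZ]{DGZ} P. D'Ancona, X. Gao, J. Zhang, $L^p$ bounds for wave operators with critical electromagnetic potentials, arXiv:2609.07464.
\bibitem[DS]{DS} J. Derezi\'nski, E. Skibsted, Quantum scattering at low energies, J. Funct. Anal. 257 (2009), 1828--1920.
\bibitem[F]{F} C. Fefferman, The multiplier problem for the ball, Ann. of Math. 94 (1971), 330--336.
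\bibitem[FS]{FS} S. Fournais, E. Skibsted, Zero energy asymptotics of the resolvent for a class of slowly decaying potentials, Math. Z. 248 (2004), 593--633.
\bibitem[GJZ]{GJZ} X. Gao, Q. Jia, J. Zhang, Sharp dispersive estimates for the Schr\"odinger equation with an attractive Coulomb potential, arXiv:2609.13639.
\bibitem[HT]{HT} A. Hoshiya, K. Taira, Modified wave operators are unbounded on $L^p$ for $p\neq2$, arXiv:2609.29729.
\bibitem[Ho]{Ho} L. Hostler, Coulomb Green's functions and the Furry approximation, J. Math. Phys. 5 (1964), 591--611.
\bibitem[HP]{HP} L. Hostler, R. H. Pratt, Coulomb Green's function in closed form, Phys. Rev. Lett. 10 (1963), 469--470.
\bibitem[JMP]{JMP} A. Jensen, E. Mourre, P. Perry, Multiple commutator estimates and resolvent smoothness in quantum scattering theory, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 41 (1984), 207--225.
\bibitem[JK]{JK} D. Jerison, C. E. Kenig, Unique continuation and absence of positive eigenvalues for Schr\"odinger operators, Ann. of Math. 121 (1985), 463--494.
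\bibitem[K]{K} T. Kato, Wave operators and similarity for some non-selfadjoint operators, Math. Ann. 162 (1966), 258--279.
\bibitem[KRS]{KRS} C. E. Kenig, A. Ruiz, C. D. Sogge, Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators, Duke Math. J. 55 (1987), 329--347.
\bibitem[KST]{KST} C. E. Kenig, R. J. Stanton, P. A. Tomas, Divergence of eigenfunction expansions, J. Funct. Anal. 46 (1982), 28--44.
\bibitem[MSZ]{MSZ} C. Miao, X. Su, J. Zheng, The $W^{s,p}$-boundedness of stationary wave operators for the Schr\"odinger operator with inverse-square potential, arXiv:2110.01969.
\bibitem[M]{M} E. Mourre, Absence of singular continuous spectrum for certain self-adjoint operators, Comm. Math. Phys. 78 (1981), 391--408.
\bibitem[O]{O} F. W. J. Olver, Asymptotics and Special Functions, Academic Press, 1974.
\bibitem[Se]{Se} M. J. Seaton, Quantum defect theory, Rep. Prog. Phys. 46 (1983), 167--257.
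\bibitem[Y]{Y} D. R. Yafaev, Mathematical Scattering Theory: General Theory, Transl. Math. Monogr. 105, Amer. Math. Soc., 1992.
\bibitem[Ya]{Ya} K. Yajima, The $W^{k,p}$-continuity of wave operators for Schr\"odinger operators, J. Math. Soc. Japan 47 (1995), 551--581.
\end{thebibliography}

\end{document}
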